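\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp concentration conditions for cone volumes without centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the cone-volume measure of a convex body in $\R^n$ can lie on a given set of directions when the possible normals are prescribed and the origin is an arbitrary point of the body. The supremum is always $\rho/n$ times the volume, where $\rho$ is an integer read off from the positive linear relations among the normals. We also determine the finite sets of normals for which the logarithmic Minkowski problem is solvable for all weights. The main proof applies the divergence theorem to the solution map of a parametric linear program.
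\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K\subseteq\R^n$, $n\geq2$, be a convex body containing the origin. Its cone-volume measure $V_K$ is a measure on $S^{n-1}$ of total mass $\vol(K)$. If $K$ is a polytope, then $V_K$ assigns to the outer unit normal of each facet the volume of the convex hull of that facet and the origin. The logarithmic Minkowski problem asks which measures arise in this way.

The basic necessary conditions say that $V_K$ cannot be too concentrated. If the barycenter of $K$ is the origin, then a linear subspace $L$ carries at most the fraction $\dim L/n$ of the mass \cite{BLYZ13,HL14,BH16}. Wu \cite{Wu23} found an affine analogue for smooth reflexive polytopes, and it was extended to all centered polytopes and convex bodies in \cite{FHK23,EF24}. These inequalities can fail when the origin is moved. In this paper we find the optimal concentration inequalities for an arbitrary position of the origin. We do so for every Borel set of directions, whether or not it is a subspace.

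Call a finite set $S\subseteq S^{n-1}$ \emph{balanced} if $\sum_{u\in S}\gamma_u u=0$ for some numbers $\gamma_u>0$, and \emph{one-sided} if it lies in an open hemisphere. The empty set has both properties, and no other set does. For $U,\omega\subseteq S^{n-1}$, put
\begin{equation}\label{eq:rho}
\rho_U(\omega):=\max\bigl\{\dim\lin S \;\big|\; S\subseteq U\text{ finite and balanced},\ S\setminus\omega\text{ one-sided}\bigr\}.
\end{equation}
We say that $K$ \emph{has normals in $U$} if $U$ contains the support of the surface area measure of $K$.

\begin{thmA}[$=\,$Theorems~\ref{thm:ineq}, \ref{thm:sharp} and \ref{thm:equality}]
Let $U\subseteq S^{n-1}$ positively span $\R^n$, and let $\omega\subseteq S^{n-1}$ be a Borel set. Every convex body $K$ that contains the origin and has normals in $U$ satisfies
$$
V_K(\omega)\leq\frac{\rho_U(\omega)}{n}\,\vol(K).
$$
The constant is optimal for every $U$ and every $\omega$, already among polytopes with the origin in their interior.

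If\, $0<\rho_U(\omega)<n$ and equality holds for a body with the origin in its interior, then the normals of this body lie in the union of two complementary subspaces, and $\omega$ agrees with one of them up to a set of surface area measure zero.
\end{thmA}

Thus the largest possible share of a set of facets is always a multiple of $1/n$. For finite $U$ it depends only on the oriented matroid of $U$, and not on the angles between the normals. If the origin is interior to $K$, we may take for $U$ the support of $V_K$. Theorem~A is then a necessary condition for the logarithmic Minkowski problem, stated in terms of the measure alone.

The closest earlier result is due to Baumbach \cite{Bau26}. For finite $U\subseteq S^1$, he described the closed convex hull of the cone-volume vectors of polygons with normals in $U$, and deduced necessary conditions that depend on $U$. In higher dimensions, the necessary conditions that we know of for non-centered bodies concern a single pair of antipodal normals; see \cite{BH15,BHZ16,LW26}. Quadrilaterals are treated completely in \cite{LLSX24}. For finite $U$ in any dimension, the set of cone-volume vectors is known to be semialgebraic \cite{BaH25}.

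Our second result concerns existence. Zhu \cite{Zhu14} proved that all positive weights can be prescribed if the normals are in general position. B\"or\"oczky, Heged\H{u}s and Zhu \cite{BHZ16} weakened this hypothesis. A short argument with the affine inequality of \cite{Wu23,FHK23,EF24} shows that their hypothesis cannot be weakened further.

\begin{thmB}[$=\,$Theorem~\ref{thm:solvable}]
Let $U\subseteq S^{n-1}$ be a finite set that positively spans $\R^n$. Every finite measure with support $U$ is a cone-volume measure if and only if every nonempty balanced subset of\, $U$ has at least $n+1$ elements.
\end{thmB}

\begin{exmp}\label{ex:intro}
Let $U$ be the set of normals of a trapezoid that is not a parallelogram, and let $u$ be the normal of its shorter parallel side. Then $\rho_U(\{u\})=1$, so the cone over that side has at most half of the area. For each of the other three normals we get $\rho=2$.

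For a case in which $\rho$ is neither $n$ nor the dimension of the span of $\omega$, let $u_1,\ldots,u_5\in S^2$ be the directions of
$$
(1,0,0),\quad(0,1,0),\quad(-1,-1,0),\quad(-1,1,1),\quad(-1,1,-1),
$$
and let $U=\{u_1,\ldots,u_5\}$. The set $\{u_1,u_2,u_3\}$ shows that $\rho_U(\{u_2\})\geq2$. A balanced set that spans $\R^3$ has entries of both signs in each coordinate. It therefore contains $\{u_1,u_3,u_4,u_5\}$, which is balanced and hence not one-sided. So $\rho_U(\{u_2\})=2$, and the supremum of the share of $u_2$ is $2/3$.
\end{exmp}

Theorem~A settles the question of concentration, but it does not characterize cone-volume measures. It imposes no condition if $\rho_U(\{u\})=n$ for all $u\in U$, as happens for $U=S^{n-1}$. In that case its content is that no concentration inequality exists. Moreover, Example~\ref{ex:irrational} shows that the integrality is special to sets of facets: already for $n=3$, the closed convex hull of the normalized cone-volume vectors can have an irrational extreme point.

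\subsection{Idea of the proof}

As in \cite{HL14,BH16}, the inequality comes from the divergence theorem. There it is applied on a linear subspace, and the position of the barycenter controls an error term. Here we have neither a subspace nor a barycenter to work with, and we use a nonlinear vector field on the whole polytope.

\begin{propC}[$=\,$Proposition~\ref{prop:field}]
Let $P=\{x\mid\ip{u}{x}\leq b_u\text{ for }u\in U\}$ be an $n$-dimensional polytope with all $b_u\geq0$, and let $\omega\subseteq U$. There is a continuous piecewise affine vector field on $P$ whose divergence is at most $\rho_U(\omega)$ almost everywhere, and whose outer normal component on the facet with normal $u$ is at least $b_u$ if $u\in\omega$ and at least $0$ otherwise.
\end{propC}

To construct the field, we push the facets in $\omega$ inwards until they pass through the origin, and obtain a smaller polytope $Q$. The value of the field at $x$ is $x-z$, where $z\in Q$ solves a piecewise linear optimization problem. Its derivative is a projection whose rank is the rank of the active constraints. The objective is chosen so that the optimality condition is a positive linear relation among the normals, and this relation produces a set $S$ as in \eqref{eq:rho} that contains all active constraints.

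This is done in Section~\ref{sec:field}. In Section~\ref{sec:conc} we pass to convex bodies and prove optimality and the statement on equality. Section~\ref{sec:mink} contains the applications to the logarithmic Minkowski problem.

\section{Preliminaries}

We use \cite{Sch14} as a reference for convex bodies and \cite{Roc70} for convex optimization.

\subsection{Positive linear relations}

We write $\lin S$ and $\pos S$ for the linear and the positive hull of $S$; both are $\{0\}$ if $S$ is empty. A finite set $S$ is balanced if and only if $\pos S=\lin S$. It is one-sided if and only if some $y\in\R^n$ satisfies $\ip{u}{y}<0$ for all $u\in S$. In particular, linearly independent sets are one-sided.

By Carath\'eodory's theorem, every vector of $\pos S$ is a combination with positive coefficients of a linearly independent subset of $S$. A set that positively spans a subspace contains a finite set that does so. It is immediate from \eqref{eq:rho} that
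\begin{equation}\label{eq:monotone}
\rho_{U'}(\omega')\leq\rho_U(\omega)\qquad\text{if }U'\subseteq U\text{ and }\omega'\subseteq\omega.
\end{equation}

\subsection{Convex bodies and cone volumes}

A convex body is a compact convex set with nonempty interior. We denote its support function by $h_K$, its surface area measure by $S_K$, and the support of $S_K$ by $U_K$. For convex bodies $K$ and $M$, Minkowski's inequality states that
\begin{equation}\label{eq:minkowski}
\frac1n\int h_M\,dS_K\geq\vol(K)^{1-1/n}\vol(M)^{1/n}.
\end{equation}
The set $U_K$ positively spans $\R^n$, and
\begin{equation}\label{eq:reconstruct}
K=\{x\mid\ip{u}{x}\leq h_K(u)\text{ for all }u\in U_K\}.
\end{equation}
Indeed, the right-hand side is a convex body $M\supseteq K$ with $h_M=h_K$ on $U_K$, so \eqref{eq:minkowski} gives $\vol(M)\leq\vol(K)$.

If $0\in K$, the cone-volume measure is defined by $V_K(\omega)=\frac1n\int_\omega h_K\,dS_K$. It is weakly continuous in $K$. For a subspace $L$ we write $V_K(L)$ for $V_K(L\cap S^{n-1})$, and likewise for $S_K$ and $\rho_U$. Moving the origin to $z\in K$ gives
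\begin{equation}\label{eq:translate}
V_{K-z}(\omega)=V_K(\omega)-\frac1n\int_\omega\ip{u}{z}\,dS_K(u).
\end{equation}

Let $U\subseteq S^{n-1}$ be finite and positively spanning, and let $b=(b_u)_{u\in U}$ have nonnegative entries. We put
$$
P(U,b):=\{x\mid\ip{u}{x}\leq b_u\text{ for all }u\in U\},\qquad F_u:=\{x\in P(U,b)\mid\ip{u}{x}=b_u\}.
$$
Redundant inequalities are allowed, and for these $\vol_{n-1}(F_u)=0$. If $P=P(U,b)$ has nonempty interior, then $V_P(\{u\})=\frac1n b_u\vol_{n-1}(F_u)$. In this case the volume is differentiable in $b$, and its partial derivatives are the numbers $\vol_{n-1}(F_u)$.

\subsection{Known concentration and existence theorems}

A convex body is \emph{centered} if its barycenter is the origin. The inequality in Theorem~A and its optimality do not depend on the next two results. We use them for the equality case and for Theorem~B.

\begin{thm}\label{thm:centered}
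Let $K\subseteq\R^n$ be a centered convex body.
\begin{enumerate}
\item {\rm(\cite{HL14,BH16})} Every proper nonzero linear subspace $L$ satisfies $V_K(L)\leq\frac{\dim L}{n}\vol(K)$. If equality holds, then $V_K$ is concentrated on $L\cup L'$ for a subspace $L'$ complementary to $L$.
\item {\rm(\cite{Wu23,FHK23,EF24})} Every affine subspace $A$ satisfies
$$
V_K\bigl(\{u\mid u/h_K(u)\in A\}\bigr)\leq\frac{\dim A+1}{n+1}\vol(K).
$$
In particular, $V_K(\{u\})\leq\vol(K)/(n+1)$ for every $u\in S^{n-1}$.
\end{enumerate}
\end{thm}

The following is a special case of the main theorem of \cite{BHZ16}.

\begin{thm}[\cite{BHZ16}]\label{thm:BHZ}
Let $U\subseteq S^{n-1}$ be finite and positively spanning. Suppose that no proper nonzero subspace $L$ is positively spanned by $U\cap L$. Then every finite measure with support $U$ is the cone-volume measure of a polytope with the origin in its interior.
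\end{thm}

\section{The vector field}\label{sec:field}

Throughout this section, $U\subseteq S^{n-1}$ is finite and positively spanning, $\omega\subseteq U$, and $P=P(U,b)$ has nonempty interior, with $b_u\geq0$ for all $u$.

\begin{prop}\label{prop:field}
There is a continuous piecewise affine map $y\colon P\to\R^n$ with the following properties.
\begin{enumerate}
\item For $x\in F_u$, we have $\ip{u}{y(x)}\geq b_u$ if $u\in\omega$, and $\ip{u}{y(x)}\geq0$ if $u\notin\omega$.
\item We have $\Div y\leq\rho_U(\omega)$ almost everywhere in $P$.
\end{enumerate}
\end{prop}

\subsection{A parametric optimization problem}

Put $a_u:=0$ for $u\in\omega$ and $a_u:=b_u$ for $u\in U\setminus\omega$, and let $Q:=P(U,a)$. Then $0\in Q\subseteq P$. The polytope $Q$ may have empty interior. Consider the convex piecewise linear function
$$
q(y):=\sum_{u\in U\setminus\omega}\max\{0,-\ip{u}{y}\}-\sum_{u\in\omega}\ip{u}{y}.
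$$
We want to minimize $q$ over $x-Q$. To single out one minimizer, we add a quadratic term that is too small to affect the optimality conditions for $q$. This device is due to Mangasarian and Meyer \cite{MM79}.

A \emph{pattern} is a triple $(N,Z,J)$, where $N$ and $Z$ are disjoint subsets of $U\setminus\omega$ and $J\subseteq U$. To a pattern we attach the closed polyhedron
$$
G(N,Z,J):=\sum_{u\in\omega\cup N}u+\sum_{u\in Z}[0,1]\,u+\pos J.
$$
There are finitely many patterns. So we can fix $\delta>0$ such that each of these polyhedra either contains $0$ or has distance greater than $\delta\operatorname{diam}(P)$ from $0$.

For $x\in P$, let $y(x)$ be the unique minimizer of the strictly convex function $q(y)+\frac{\delta}{2}|y|^2$ on the nonempty compact convex set
\begin{equation}\label{eq:feasible}
x-Q=\{y\mid\ip{u}{y}\geq\ip{u}{x}-a_u\text{ for all }u\in U\}.
\end{equation}
Since $Q\subseteq P$, we have $|y(x)|\leq\operatorname{diam}(P)$.

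The \emph{pattern of} a pair $(x,y)$ with $y\in x-Q$ is given by
\begin{align*}
N&=\{u\in U\setminus\omega\mid\ip{u}{y}<0\},\\
Z&=\{u\in U\setminus\omega\mid\ip{u}{y}=0\},\\
J&=\{u\in U\mid\ip{u}{y}=\ip{u}{x}-a_u\}.
\end{align*}
The subdifferential of $q$ at $y$ is $-\sum_{u\in\omega\cup N}u-\sum_{u\in Z}[0,1]u$, and the outer normal cone of the polyhedron \eqref{eq:feasible} at $y$ is $-\pos J$. Hence, for $y\in x-Q$,
\begin{equation}\label{eq:kkt}
y=y(x)\quad\Longleftrightarrow\quad\delta y\in G(N,Z,J).
\end{equation}

The next lemma is an instance of a standard fact about parametric programs; compare \cite{Rob81}.

\begin{lem}\label{lem:pl}
The polytope $P$ is a union of finitely many polytopes on each of which $x\mapsto y(x)$ is affine. In particular, this map is Lipschitz.
\end{lem}

\begin{proof}
Given a pattern $(N,Z,J)$, consider the pairs $(x,y)$ that satisfy the following conditions:
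\begin{itemize}
\item $x\in P$, $y\in x-Q$, and $\ip{u}{y}=\ip{u}{x}-a_u$ for $u\in J$;
\item $\ip{u}{y}\leq0$ on $N$, $\ip{u}{y}=0$ on $Z$, and $\ip{u}{y}\geq0$ on the rest of $U\setminus\omega$;
\item $\delta y\in G(N,Z,J)$.
\end{itemize}
They form a polytope in $\R^{2n}$, possibly empty. For such a pair, $G(N,Z,J)$ is contained in the polyhedron attached to the pattern of $(x,y)$. Thus $y=y(x)$ by \eqref{eq:kkt}. Conversely, $(x,y(x))$ lies in the polytope of its own pattern.

So the graph of our map is a finite union of polytopes. Over the projection of each of them to $P$ the graph is convex, and hence the map is affine there.
\end{proof}

\subsection{The active constraints}

\begin{lem}\label{lem:active}
Let $x$ be an interior point of $P$, and let $(N,Z,J)$ be the pattern of $(x,y(x))$. Then $\dim\lin J\leq\rho_U(\omega)$.
\end{lem}

\begin{proof}
Write $y=y(x)$. If $u\in J\setminus\omega$, then $\ip{u}{y}=\ip{u}{x}-b_u<0$, because $x$ is interior. Therefore
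\begin{equation}\label{eq:JinN}
J\subseteq\omega\cup N.
\end{equation}
By \eqref{eq:kkt}, the polyhedron $G(N,Z,J)$ contains the point $\delta y$, whose norm is at most $\delta\operatorname{diam}(P)$. By the choice of $\delta$, it also contains $0$. In view of \eqref{eq:JinN}, this gives a relation
$$
\sum_{u\in\omega\cup N}\gamma_u u+v=0\qquad\text{with all }\gamma_u\geq1\text{ and }v\in\pos Z.
$$
Write $v$ as a combination with positive coefficients of a linearly independent set $Z'\subseteq Z$. Then $S:=\omega\cup N\cup Z'$ is balanced.

Choose $w\in\R^n$ with $\ip{u}{w}=-1$ for all $u\in Z'$. For small $\varepsilon>0$ we have $\ip{u}{y+\varepsilon w}<0$ for every $u\in N\cup Z'$. So $S\setminus\omega=N\cup Z'$ is one-sided. Since $J\subseteq S$, we obtain $\dim\lin J\leq\dim\lin S\leq\rho_U(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
For $x\in F_u$, the constraint in \eqref{eq:feasible} reads $\ip{u}{y(x)}\geq b_u-a_u$. This is (a).

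Almost every $x\in P$ is an interior point of one of the $n$-dimensional pieces in Lemma~\ref{lem:pl}. Fix such a point. Let $A$ be the derivative of $y$ on that piece, and let $(N,Z,J)$ be the pattern of $(x,y(x))$.

For $u\in J$, the function $x'\mapsto\ip{u}{y(x')-x'}+a_u$ is affine and nonnegative near $x$, and it vanishes at $x$. Hence it vanishes near $x$, and so
\begin{equation}\label{eq:A1}
\ip{u}{Aw}=\ip{u}{w}\qquad\text{for all }u\in J\text{ and }w\in\R^n.
\end{equation}
Now let $w$ be a small vector orthogonal to $J$. Replacing $x$ by $x+w$ does not change the constraints indexed by $J$, and the other constraints remain strict at $y(x)$. Thus $y(x)\in x+w-Q$, and the pair $(x+w,y(x))$ again has the pattern $(N,Z,J)$. By \eqref{eq:kkt}, we get $y(x+w)=y(x)$. Therefore
\begin{equation}\label{eq:A2}
Aw=0\qquad\text{for all }w\in J^\perp.
\end{equation}
By \eqref{eq:A1} and \eqref{eq:A2}, the matrix of $A$ with respect to $\R^n=\lin J\oplus J^\perp$ has the form
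$$
\begin{pmatrix}I&0\\ *&0\end{pmatrix}.
$$
So $\Div y(x)=\dim\lin J$, and (b) follows from Lemma~\ref{lem:active}.
\end{proof}

\section{Concentration conditions}\label{sec:conc}

We begin with polytopes. The second assertion below is the form of the inequality that passes to the limit.

\begin{prop}\label{prop:polytope}
Let $U$, $\omega$ and $P=P(U,b)$ be as in Section~\ref{sec:field}, and put $\rho=\rho_U(\omega)$. Then
$$
V_P(\omega)\leq\frac{\rho}{n}\vol(P).
$$
For $0<t\leq1$, let $P(t)$ be obtained from $P$ by replacing $b_u$ with $tb_u$ for all $u\in\omega$. Then $\vol(P(t))\geq t^\rho\vol(P)$.
\end{prop}

\begin{proof}
We apply the divergence theorem to the Lipschitz field of Proposition~\ref{prop:field} and get
$$
nV_P(\omega)=\sum_{u\in\omega}b_u\vol_{n-1}(F_u)\leq\sum_{u\in U}\int_{F_u}\ip{u}{y}\,d\mathcal H^{n-1}=\int_P\Div y\,dx\leq\rho\vol(P).
$$
The polytope $P(t)$ contains $tP$, so the same inequality holds for it. Consequently,
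$$
t\,\frac{d}{dt}\vol(P(t))=nV_{P(t)}(\omega)\leq\rho\vol(P(t)).
$$
Thus $t^{-\rho}\vol(P(t))$ is nonincreasing on $(0,1]$, which proves the second assertion.
\end{proof}

Next we pass to convex bodies and Borel sets.

\begin{thm}[Concentration inequality]\label{thm:ineq}
Let $K$ be a convex body that contains the origin and has normals in $U$. Then every Borel set $\omega\subseteq S^{n-1}$ satisfies
$$
V_K(\omega)\leq\frac{\rho_U(\omega)}{n}\vol(K).
$$
\end{thm}

\begin{proof}
Put $\rho=\rho_U(\omega)$. By inner regularity, it is enough to bound $V_K(C)$ for a compact set $C\subseteq\omega\cap U_K$. Choose finite positively spanning sets $U_1\subseteq U_2\subseteq\cdots\subseteq U_K$ such that $\bigcup_jU_j$ is dense in $U_K$ and $\bigcup_j(U_j\cap C)$ is dense in $C$.

For $0<t\leq1$, let $P_j(t)$ be defined by the inequalities $\ip{u}{x}\leq t\,h_K(u)$ for $u\in U_j\cap C$ and $\ip{u}{x}\leq h_K(u)$ for $u\in U_j\setminus C$. By \eqref{eq:reconstruct} and the continuity of $h_K$, these polytopes decrease, as $j\to\infty$, to the convex body
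$$
K(t):=\{x\in K\mid\ip{u}{x}\leq t\,h_K(u)\text{ for all }u\in C\}.
$$
Proposition~\ref{prop:polytope} and \eqref{eq:monotone} give $\vol(P_j(t))\geq t^\rho\vol(P_j(1))$. Hence $\vol(K(t))\geq t^\rho\vol(K)$.

We have $h_{K(t)}\leq t\,h_K$ on $C$ and $h_{K(t)}\leq h_K$ everywhere. So \eqref{eq:minkowski} yields
$$
\vol(K)-(1-t)V_K(C)\geq\frac1n\int h_{K(t)}\,dS_K\geq t^{\rho/n}\vol(K).
$$
For $t<1$ this says that $V_K(C)\leq\frac{1-t^{\rho/n}}{1-t}\vol(K)$, and we let $t\to1$.
\end{proof}

The constant is approached by polytopes that are close to a product after a linear map.

\begin{thm}[Optimality]\label{thm:sharp}
Let $U\subseteq S^{n-1}$ be positively spanning, and let $\omega\subseteq S^{n-1}$ be a Borel set. Then
$$
\sup_P\frac{V_P(\omega)}{\vol(P)}=\frac{\rho_U(\omega)}{n},
$$
where $P$ runs over the polytopes that have normals in $U$ and contain the origin in their interior. If\, $U$ is finite, one may also require every element of\, $U$ to be a facet normal of $P$.
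\end{thm}

\begin{proof}
Put $\rho=\rho_U(\omega)$. By Theorem~\ref{thm:ineq} we need only the lower bound, and we may assume that $\rho\geq1$. Let $S$ attain the maximum in \eqref{eq:rho}, and let $L=\lin S$. Choose a finite positively spanning set $W$ with $S\subseteq W\subseteq U$, taking $W=U$ if $U$ is finite. For $R\geq1$, let $P_R=P(W,b)$, where
$$
b_u=\begin{cases}1,&u\in S\cap\omega,\\ 1/R,&u\in S\setminus\omega,\\ R,&u\in W\setminus S.\end{cases}
$$

Let $Q_R\subseteq L$ be defined by the inequalities indexed by $S$. Since $\pos S=L$, the polytopes $Q_R\subseteq Q_1$ lie in a ball of some radius $M$ about the origin. Since $S\setminus\omega$ is one-sided, their intersection has nonempty interior in $L$. Thus $\vol_\rho(Q_R)$ is bounded away from zero. Let $\alpha_u(R)$ be the $(\rho-1)$-dimensional volume of the facet of $Q_R$ with normal $u$, or zero if there is no such facet. These numbers are bounded, and $\sum_{u\in S}b_u\alpha_u(R)=\rho\vol_\rho(Q_R)$. It follows that
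\begin{equation}\label{eq:base}
\lim_{R\to\infty}\frac{1}{\vol_\rho(Q_R)}\sum_{u\in S\cap\omega}\alpha_u(R)=\rho.
\end{equation}

Let $Q':=\{x'\in L^\perp\mid\ip{u}{x'}\leq1\text{ for all }u\in W\}$. This is a polytope with the origin in its interior relative to $L^\perp$. Let $T_R$ be the linear map that is the identity on $L$ and multiplication by $1/R$ on $L^\perp$. For $x\in L$ and $x'\in L^\perp$, the point $x+x'$ lies in $T_RP_R$ if and only if
$$
x\in Q_R\quad\text{and}\quad\ip{u}{x'}\leq1-\ip{u}{x}/R\quad\text{for all }u\in W\setminus S.
$$
Hence, for $R>M$,
$$
Q_R+(1-M/R)\,Q'\subseteq T_RP_R\subseteq Q_R+(1+M/R)\,Q'.
$$
The map $T_R$ preserves ratios of volumes, and it preserves each hyperplane $\ip{u}{\cdot}=b_u$ with $u\in S$. Therefore
$$
\frac{V_{P_R}(\omega)}{\vol(P_R)}\geq\left(\frac{1-M/R}{1+M/R}\right)^{n-\rho}\frac{1}{n\vol_\rho(Q_R)}\sum_{u\in S\cap\omega}\alpha_u(R).
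$$
By \eqref{eq:base}, the right-hand side tends to $\rho/n$.

Finally, let $U$ be finite, and let $P=P_R$. For $\varepsilon>0$, put $b'_u=h_P(u)+\varepsilon$. If $x_u\in P$ maximizes $\ip{u}{\cdot}$, then $x_u+\varepsilon u$ satisfies the inequality of $P(U,b')$ indexed by $u$ with equality and all the others strictly. So every $u\in U$ is a facet normal of $P(U,b')$. As $\varepsilon\to0$, these polytopes converge to $P$, and their cone volumes converge to those of $P$.
\end{proof}

Since Theorem~\ref{thm:ineq} holds for every position of the origin, its equality case reduces to the centered one.

\begin{thm}[Equality]\label{thm:equality}
In Theorem~\ref{thm:ineq}, suppose that the origin is interior to $K$, that $\rho=\rho_U(\omega)$ satisfies $0<\rho<n$, and that equality holds. Then there are complementary subspaces $L$ and $L'$ such that $\dim L=\rho$, $U_K\subseteq L\cup L'$, and $\omega$ differs from $L\cap S^{n-1}$ by an $S_K$-null set.
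\end{thm}

\begin{proof}
By \eqref{eq:translate}, the function $z\mapsto V_{K-z}(\omega)$ is affine on $K$. By Theorem~\ref{thm:ineq}, it has a maximum at the interior point $z=0$. So it is constant, and
\begin{equation}\label{eq:closed}
\int_\omega u\,dS_K(u)=0.
\end{equation}
Let $L$ be the smallest linear subspace with $S_K(\omega\setminus L)=0$. The set $\omega\cap U_K\cap L$ positively spans $L$. Otherwise it would lie in a closed half-space of $L$ bounded by a hyperplane through the origin. By \eqref{eq:closed}, almost all of $\omega$ would then lie in this hyperplane, against the choice of $L$. So $\omega\cap U_K$ contains a finite balanced set that spans $L$, and hence $\dim L\leq\rho$.

Let $g$ be the barycenter of $K$. By Theorem~\ref{thm:centered}(a),
$$
\frac{\rho}{n}\vol(K)=V_{K-g}(\omega)\leq V_{K-g}(L)\leq\frac{\dim L}{n}\vol(K)\leq\frac{\rho}{n}\vol(K).
$$
Thus equality holds throughout. Since $h_{K-g}>0$, the measures $V_{K-g}$ and $S_K$ have the same null sets. It follows that $S_K(L\setminus\omega)=0$, and the equality case of Theorem~\ref{thm:centered}(a) provides $L'$.
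\end{proof}

\section{The logarithmic Minkowski problem}\label{sec:mink}

In this section, $U\subseteq S^{n-1}$ is finite and positively spanning. We first determine the subspaces for which the classical inequality survives without centering.

\begin{cor}\label{cor:subspace}
Let $L$ be a proper nonzero subspace that is spanned by $U\cap L$. If $L\cap\lin(U\setminus L)=\{0\}$, then $\rho_U(L)=\dim L$. Otherwise, the supremum of\, $V_P(L)/\vol(P)$ over the polytopes with normals in $U$ and with the origin in their interior is at least $(\dim L+1)/n$.
\end{cor}

\begin{proof}
Put $\omega=U\cap L$. Write $-\sum_{u\in\omega}u$ as a combination with positive coefficients of a linearly independent set $B\subseteq U$. Then $\omega\cup B$ is allowed in \eqref{eq:rho}, so $\rho_U(L)\geq\dim L$.

Suppose that $L\cap\lin(U\setminus L)=\{0\}$. If $S\subseteq U$ is balanced, then so is $S\setminus\omega$, and this set is one-sided only if it is empty. Hence $\rho_U(L)=\dim L$.

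By Theorem~\ref{thm:sharp}, it remains to prove the converse. Suppose that $\rho_U(L)=\dim L$. Then $B\subseteq L$, so $\omega$ is balanced and $\pos\omega=L$. Let $\Lambda$ be the space of vectors $(\gamma_u)_{u\in U\setminus L}$ with $\sum\gamma_uu\in L$. We must show that this sum vanishes on $\Lambda$.

As $U$ is balanced, $\Lambda$ contains a vector with positive entries. So $\Lambda$ is spanned by the extreme rays of its cone of nonnegative vectors. Let $\gamma$ span such a ray, and let $Z$ be its support. Every element of $\Lambda$ supported in $Z$ is a multiple of $\gamma$. If $v=\sum\gamma_uu$ were nonzero, then $Z$ would therefore be linearly independent. Since $-v\in\pos\omega$, the set $\omega\cup Z$ would be balanced. It would be allowed in \eqref{eq:rho} and would span more than $L$, which is a contradiction.
\end{proof}

We now prove Theorem~B. The implication from (a) to (b) below is contained in \cite{BHZ16}; the new part is the converse.

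\begin{thm}\label{thm:solvable}
The following are equivalent.
\begin{enumerate}
\item Every nonempty balanced subset of\, $U$ has at least $n+1$ elements.
\item Every finite measure with support $U$ is the cone-volume measure of a polytope with the origin in its interior.
\item Every finite measure with support $U$ is the cone-volume measure of a convex body containing the origin.
\end{enumerate}
\end{thm}

\begin{proof}
If $U\cap L$ positively spans a proper nonzero subspace $L$, then its convex hull contains the origin. By Carath\'eodory's theorem, it then has a nonempty balanced subset with at most $\dim L+1\leq n$ elements. So (a) implies (b) by Theorem~\ref{thm:BHZ}. Clearly (b) implies (c).

Let $S\subseteq U$ be nonempty and balanced, and let $K$ be a convex body that contains the origin and has barycenter $g$. Some $u\in S$ satisfies $\ip{u}{g}\leq0$. For this $u$, \eqref{eq:translate} and Theorem~\ref{thm:centered}(b) give
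\begin{equation}\label{eq:circuit}
V_K(\{u\})\leq V_{K-g}(\{u\})\leq\frac{\vol(K)}{n+1}.
\end{equation}
If $S$ has at most $n$ elements, then there is a probability measure with support $U$ that gives mass greater than $1/(n+1)$ to every element of $S$. By \eqref{eq:circuit}, it is not a cone-volume measure. Hence (c) implies (a).
\end{proof}

When $S$ has exactly $n$ elements, this argument needs the constant $1/(n+1)$ of the affine inequality, and the constant $1/n$ of the linear one would not be enough.

Finally, let $H(U)\subseteq\R^U$ be the closed convex hull of the vectors $(V_P(\{u\})/\vol(P))_{u\in U}$, where $P$ contains the origin and has normals in $U$. Theorem~\ref{thm:sharp} computes the support function of $H(U)$ in every direction with entries $0$ and $1$. In particular, $H(U)$ is the whole standard simplex if and only if $\rho_U(\{u\})=n$ for all $u\in U$. The following example shows that $H(U)$ need not be cut out by rational inequalities.

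\begin{exmp}\label{ex:irrational}
Let $U=\{u_1,\ldots,u_5\}$ be as in Example~\ref{ex:intro}, and denote the coordinates of $\R^U$ by $\gamma_1,\ldots,\gamma_5$. We compute the face $\Phi$ of $H(U)$ on which $\gamma_3=\gamma_4=\gamma_5=0$.

Let $\Gamma$ be the closure of the set of vectors that come from polytopes with a vertex at the origin. By \eqref{eq:translate}, $H(U)$ is the convex hull of $\Gamma$, so $\Phi$ is the convex hull of $\Gamma\cap\Phi$. At least three facets meet at a vertex. Hence a polytope with a vertex at the origin has $\gamma_1=0$, or has $\gamma_2=0$, or is a dilate of
$$
P_s=\{x\mid x_1\leq1,\ x_2\leq1-s,\ x_1+x_2\geq0,\ |x_3|\leq x_1-x_2\}
$$
for some $s\in[0,1]$. No point of $\Phi$ has $\gamma_1=0$, since $\gamma_2\leq2/3$ on $H(U)$ by Theorem~\ref{thm:ineq}. The polytope $P_s$ has volume $(4-s^3)/3$, and its face with normal $u_2$ has area $s^2$. So $\Phi$ is the segment on which $\gamma_2$ runs from $0$ to
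$$
\max_{0\leq s\leq1}\frac{(1-s)s^2}{4-s^3}=1-\frac{2}{3s_0},
$$
where $s_0$ is the root of $s^3-12s+8$ in $(0,1)$. This cubic has no rational root. Thus $H(U)$ has an irrational extreme point.
\end{exmp}

\end{document}
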